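\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\lk{\operatorname{lk}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{T:Main}{Theorem \ref{T:Main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Primeness via linking numbers]{Primeness of alternating virtual links via linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kindred proved that a pairwise prime, cellular alternating diagram on a closed surface represents a pairwise prime link in the thickened surface. We give a short homological proof. A decomposing annulus splits the linking form of a checkerboard surface, and an elementary argument about the Tait graph shows that this form splits only if the diagram does. The annulus only needs to be in general position. The proof treats all genera at once, so it includes Menasco's primeness theorem for classical alternating links.
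\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A link $L$ in a thickened surface $\Sigma\times I$ can be composite in two ways. It may have a classical summand inside a ball, or, more generally, it may come apart along an annulus that also cuts $\Sigma$ in two. Ruling out the first kind of decomposition gives \emph{local} primeness. Ruling out the second leads to \emph{pairwise} primeness, the notion that corresponds to primeness of virtual links \cite[\S5]{kindred}.\footnote{Precise definitions are in \S\ref{S:Thick}.}

Menasco showed that primeness of a classical alternating link can be read from a reduced alternating diagram \cite{men84}. Adams et al.\ \cite{adamsetal} extended this to local primeness in thickened surfaces, and Howie--Purcell \cite{hp20} and Purcell--Tsvietkova \cite{pt} treated more general 3-manifolds. The pairwise statement is the main theorem of Kindred's paper \cite[\S1 and Theorem 6.4]{kindred}, and it is the result we reprove:

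\begin{T:Main}
Let $D\subset\Sigma$ be a cellular alternating diagram of $L\subset\Sigma\times I$.
\begin{enumerate}
\item If $(\Sigma,D)$ is pairwise prime, then so is $(\Sigma,L)$.
\item If $D$ is reduced and $(\Sigma,L)$ is pairwise prime, then so is $(\Sigma,D)$.
\end{enumerate}
\end{T:Main}

The substance is in (1). The proofs just cited put a decomposing surface into a normal form, relative to crossing balls or to a chunk decomposition, and then analyze its pieces. We compute linking numbers on one checkerboard surface $B$ instead. There are three steps.
\begin{itemize}
\item Curves on opposite sides of a decomposing annulus do not link. Hence the annulus splits $H_1(B)$ into two summands that are orthogonal for the linking form of $B$.
\item If $D$ is pairwise prime, one of the summands is zero. This is a statement about cycles in the Tait graph.
\item The corresponding side of the annulus is a ball, and a piece of $B$ shows that $L$ is unknotted there.
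\end{itemize}

The linking form is due to Gordon--Litherland \cite{gl78}. It was carried to thickened surfaces by Boden--Chrisman--Karimi \cite{bck}, and we use the nonsymmetric version studied in \cite{bkmock,bdlw}. Its definiteness for alternating diagrams underlies the work of Greene \cite{greene} and Boden--Karimi \cite{bk20}.

The closest precedent for our argument is Boninger--Greene's proof that special alternating knots are band prime \cite{bg}. They split the form of a checkerboard surface in $S^3$ and then obtain a cut vertex of the Tait graph from a theorem of Bacher--de la Harpe--Nagnibeda \cite[Proposition 4]{bhn}. They take Menasco's theorem as an input, and they use incompressibility to remove circles of intersection. Two things are different here. First, the circles of intersection can be left where they are. Second, in positive genus a cut vertex need not decompose the diagram, and the skew part of the form supplies the missing information.

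Section \ref{S:Background} fixes definitions, \S\ref{S:Form} computes the form and describes its splittings, and \S\ref{S:Alt} proves Theorem \ref{T:Main} and deduces the local version. We prove everything that we need about the form. Part (1) uses only elementary homology and Alexander's theorem that a sphere in $S^3$ bounds a ball on each side. Part (2) uses the classical nontriviality of alternating knots.

\section{Background}\label{S:Background}

\subsection{Notation}\label{S:Notation}
We use these conventions:
\begin{itemize}
\item Embeddings are tame, and homology has integer coefficients.
\item $\Sigma$ is a closed, connected, oriented surface, possibly a sphere.
\item $I=[-1,1]$, $M=\Sigma\times I$, $\Sigma_\pm=\Sigma\times\{\pm1\}$, and $\Sigma=\Sigma\times\{0\}$.
\item $D\subset\Sigma$ is an alternating diagram of a link $L\subset M$. It is always {\bf cellular}: its faces are disks.
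\item A {\bf spanning annulus} is a properly embedded annulus in $M$ that runs from $\Sigma_-$ to $\Sigma_+$.
\end{itemize}

\subsection{Links in thickened surfaces}\label{S:Thick}

The terminology follows \cite{kindred}. The pair $(\Sigma,L)$ is {\bf stabilized} if, after an isotopy, $L$ misses some annulus $\gamma\times I$ and meets every component of its complement.

An {\bf annular decomposition} of $(\Sigma,L)$ is given by a separating spanning annulus that meets $L$ transversally in two points. It is {\bf trivial} if one side is a ball that meets $L$ in a single unknotted arc, which means that the corresponding summand is the unknot in $S^2\times I$. A {\bf bi-annular decomposition} is given by two disjoint spanning annuli that together separate $M$, each meeting $L$ transversally in one point. These will not occur for our links, so we need not say when they are trivial.

\begin{definition}
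The pair $(\Sigma,L)$ is {\bf pairwise prime} if it is nonstabilized and all of its annular and bi-annular decompositions are trivial. It is {\bf locally prime} if it is nonstabilized and every annular decomposition with a ball on one side is trivial.
\end{definition}

\begin{definition}
A {\bf two-point circle} is an embedded circle in $\Sigma$ that meets $D$ transversally in two points, away from the crossings. It is {\bf trivial} if it bounds a disk that meets $D$ in a crossingless arc. The pair $(\Sigma,D)$ is {\bf pairwise prime} if every separating two-point circle is trivial, and {\bf weakly prime} if every contractible one is. We call $D$ {\bf reduced} if no disk in $\Sigma$ has boundary that meets $D$ in exactly one point, a crossing.
\end{definition}

The following is needed only for part (2) of Theorem \ref{T:Main}.

\begin{fact}[\cite{bankwitz,crowell}]\label{F:Nontrivial}
A connected, reduced, alternating diagram on $S^2$ with at least one crossing does not represent the unknot.
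\end{fact}

\subsection{The checkerboard surface}\label{S:CB}

Direct each edge of $D$ from its overcrossing end to its undercrossing end. At each corner of a face, one edge arrives and one leaves. Since the face is a disk, it lies either to the left of all its edges or to the right of all of them. Color it black or white accordingly. This is a checkerboard coloring in which all crossings look alike: an overstrand leaving a crossing has black on its left.\footnote{If $D$ has no crossings, it is a circle on $S^2$, and we color either side black.}

The {\bf Tait graph} $G\subset\Sigma$ has a vertex in each black face and an edge through each crossing. The closed black faces, together with small disks about the crossings, form a regular neighborhood $N$ of $G$. The complement of $N$ consists of one disk in each white face. Hence $G$ is connected, and $H_1(G)\to H_1(\Sigma)$ is onto.

The {\bf black surface} $B\subset M$ consists of a disk in $\Sigma$ around each vertex of $G$ and, for each edge, a band that makes half a turn about that edge. We position $L$ so that $L=\partial B$. Since all crossings look alike, \emph{all the bands twist in the same sense}. The surface $B$ deformation retracts to $G$, so $B$ is connected and $H_1(B)\to H_1(M)$ is onto.

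\section{The linking form and its splittings}\label{S:Form}

\subsection{Computing the form}

Let $a$ and $b$ be disjoint 1-cycles in the interior of $M$. Since $H_*(M,\Sigma_+)=0$, there is a 2-chain $Y$ with $\partial Y=b$ modulo $\Sigma_+$, and the intersection number of $a$ with $Y$ does not depend on $Y$. Call it $\lk(a,b)$. Taking $Y$ to rise vertically from $b$ shows that $\lk(a,b)$ is the signed number of times that $a$ crosses over $b$.

For $x\in H_1(B)$, let $\tau x\in H_1(M\setminus B)$ be the result of pushing $x$ off $B$ in both normal directions. The {\bf linking form} of $B$ is
\[\theta(x,y)=\lk(\tau x,y).\]

Orient the edges of $G$, and write each $x\in H_1(B)=H_1(G)$ as a cycle $\sum_e x_e\,e$. Put $\langle x,y\rangle=\sum_e x_ey_e$, and let $x\cdot y$ be the algebraic intersection number in $\Sigma$. The first pairing is symmetric and positive definite, and the second is skew. The next formula is known (see \cite{gl78,bk20,bdlw}); we include its proof.

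\begin{prop}\label{P:Form}
We have $\theta(x,y)=\pm\langle x,y\rangle\pm x\cdot y$, with signs that do not depend on $x$ or $y$.
\end{prop}

\begin{proof}
Draw $x$ on $G$, and push it a distance $\varepsilon$ off $B$ to get $\tau x$. Move $y$ within $\Sigma$, by much less than $\varepsilon$, so that it is transverse to $G$ in the disks of $B$ and runs parallel to the edges along the bands. This does not change $\lk(\tau x,y)$. Now count the crossings of $\tau x$ over $y$.

At the disks, $\tau x$ consists of one copy of $x$ above $\Sigma$ and one below. The upper copy crosses over $y$ wherever $x$ meets $y$, for a total of $\pm x\cdot y$.

Along the band of an edge $e$, the two push-offs of $e$ make half a turn about $e$. The one that starts on top moves out to one side and descends. The other rises on the opposite side and moves in, in the same direction, to finish on top. So a nearby parallel copy of $e$, on either side, is crossed over exactly once, with a sign given by the sense of the twist. The band therefore contributes $\pm x_ey_e$, with the same sign for every $e$.
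\end{proof}

Call subgroups $\Lambda_1,\Lambda_2\subset H_1(B)$ {\bf orthogonal} if $\theta(x,y)=\theta(y,x)=0$ for all $x\in\Lambda_1$ and $y\in\Lambda_2$. Adding and subtracting these equations gives
\begin{equation}\label{E:Orth}
\langle x,y\rangle=0\quad\text{and}\quad x\cdot y=0\qquad(x\in\Lambda_1,\ y\in\Lambda_2).
\end{equation}

\subsection{Splittings of the form}

The first half of the next proof recovers the theorem of Bacher--de la Harpe--Nagnibeda mentioned in \S\ref{S:intro}. The second half uses the embedding of $G$ in $\Sigma$. A \emph{simple cycle} is an embedded circle in $G$, with either orientation; it may have just one or two edges.

\begin{prop}\label{P:Graph}
If $H_1(B)=\Lambda_1+\Lambda_2$ for nonzero orthogonal subgroups $\Lambda_1$ and $\Lambda_2$, then $(\Sigma,D)$ is not pairwise prime.
\end{prop}

\begin{proof}
\emph{Step 1: every simple cycle $z$ lies in $\Lambda_1$ or $\Lambda_2$.}
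Write $z=x+y$ with $x\in\Lambda_1$ and $y\in\Lambda_2$. For each edge $e$, the integers $x_e,y_e$ satisfy $|x_e+y_e|\le1$, so $x_ey_e\le0$. These products sum to zero by \eqref{E:Orth}, so they all vanish. Thus the supports of $x$ and $y$ partition the edges of $z$. A proper subgraph of a circle carries no nonzero cycle, so $x=0$ or $y=0$.

\smallskip
\emph{Step 2: coloring the edges.}
The fundamental cycles of a spanning tree are simple and form a basis of $H_1(G)$. Since $\Lambda_1\cap\Lambda_2=0$ by definiteness, Step 1 shows that each $\Lambda_i$ is generated by the fundamental cycles it contains. The edges common to two distinct fundamental cycles $z,z'$ form a path in the tree, so there are exactly $|\langle z,z'\rangle|$ of them. Hence no edge is used both by an element of $\Lambda_1$ and by an element of $\Lambda_2$.

Color an edge red if some element of $\Lambda_1$ uses it, and blue otherwise. Both colors occur. Every simple cycle is either entirely red and in $\Lambda_1$, or entirely blue and in $\Lambda_2$.

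\smallskip
\emph{Step 3: the picture at a vertex.}
Since $G$ is connected, some vertex $v$ meets both colors. Regard the half-edges at $v$ as points on a small circle about $v$. Join two of them by a \emph{chord} if some simple cycle uses both. Each chord is red or blue.

A red simple cycle $z_1$ and a blue simple cycle $z_2$ through $v$ meet nowhere else. Otherwise, we could follow $z_2$ from $v$ until it first meets $z_1$ again and return along $z_1$, producing a simple cycle with both colors. Since $z_1\cdot z_2=0$ by \eqref{E:Orth}, the two cycles do not cross at $v$. So chords of different colors do not cross.

Divide the half-edges at $v$ into \emph{runs}, meaning maximal sets of consecutive half-edges of one color. We claim that some run $R$ has no chord leaving it. If not, consider all arcs of the circle whose ends lie in different runs and are joined by a chord, and take a shortest one. Its interior contains a whole run of the other color. A chord leaving that run cannot cross the first chord, so it cuts off a shorter such arc. This contradiction proves the claim.

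\smallskip
\emph{Step 4: the circle.}
Let $\alpha$ be a properly embedded arc in $N$ that crosses the black face at $v$, meets $G$ only at $v$, and has $R$ on one side and the remaining half-edges on the other. Cutting $N$ along $\alpha$ splits $v$ into two vertices. A simple path between them would give a chord leaving $R$, so $\alpha$ separates $N$. Both ends of $\alpha$ therefore lie on the same circle of $\partial N$. Join them across the white disk bounded by that circle.

The result $\gamma$ runs once through a black face and once through a white face, so it is a two-point circle. Every loop in $\Sigma$ is homotopic into $N$ and so crosses $\gamma$ an even number of times. Hence $\gamma$ separates $\Sigma$. It has edges of $G$, and thus crossings of $D$, on both sides, so it is nontrivial.
\end{proof}

\begin{rem}
Both equations in \eqref{E:Orth} are needed. Let $G$ be the wedge of a meridian and a longitude on the torus. Its two loops are orthogonal for $\langle\,,\rangle$, although the corresponding two-crossing diagram is pairwise prime.
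\end{rem}

\section{Alternating links in thickened surfaces}\label{S:Alt}

In this section, $A$ is a spanning annulus transverse to $L$. After a small perturbation, it is also transverse to $B$. Then $A\cap B$ consists of circles and of arcs whose endpoints are the points of $A\cap L$. In particular, $A$ meets $L$ an even number of times, so \emph{$(\Sigma,L)$ has no bi-annular decomposition}.

\subsection{Circles of intersection}

The next argument adapts Greene's treatment of circles in which two definite surfaces meet \cite[\S3]{greene}.

\begin{prop}\label{P:Circles}
Every circle $C$ of $A\cap B$ is nullhomologous in $B$.
\end{prop}

\begin{proof}
Modulo $\Sigma_+$, the circle $C$ bounds a subsurface $Y$ of $A$. By transversality, we may draw $\tau C$ as two parallel copies of $C$ in $A$. Since $A$ is two-sided, a small push moves these copies off $A$, and so off $Y$. Thus $\theta(C,C)=0$. Proposition \ref{P:Form} gives $\langle C,C\rangle=0$, so $C=0$ in $H_1(B)$.
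\end{proof}

This already recovers a result of Boden--Karimi \cite{bk20}.

\begin{cor}\label{C:Nonstab}
The pair $(\Sigma,L)$ is nonstabilized.
\end{cor}

\begin{proof}
Suppose that $A$ misses $L$. By Proposition \ref{P:Circles}, every loop in $B$, and every arc in $B$ with ends on $L$, crosses $A$ an even number of times. The loops generate $H_1(M)$, so $A$ separates $M$. Since $B$ is connected, the arcs show that all of $L$ lies on one side.
\end{proof}

\subsection{Pairwise primeness}

\begin{theorem}[\cite{kindred}]\label{T:Main}
Let $D\subset\Sigma$ be a cellular alternating diagram of $L\subset\Sigma\times I$.
\begin{enumerate}
\item If $(\Sigma,D)$ is pairwise prime, then so is $(\Sigma,L)$.
\item If $D$ is reduced and $(\Sigma,L)$ is pairwise prime, then so is $(\Sigma,D)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
It remains to show that every annular decomposition is trivial. Let $A$ meet $L$ twice and separate $M$ into $M_1$ and $M_2$. Then $A\cap B$ consists of one arc $\beta$ and some circles. Put $B_i=B\cap M_i$ and $S_i=\Sigma_+\cap M_i$, and let $\Lambda_i$ be the image of $H_1(B_i)$ in $H_1(B)$.

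\smallskip
\emph{The annulus splits the form.}
Each circle of $A\cap B$ separates $B$, by Proposition \ref{P:Circles}. A loop in $B$ crosses $A$ an even number of times, and it crosses each circle an even number of times, so $\beta$ separates $B$ as well. Applying Mayer--Vietoris to one curve at a time gives $H_1(B)=\Lambda_1+\Lambda_2$.

The pairs $(M,\Sigma_+)$ and $(A,A\cap\Sigma_+)$ have no homology, so Mayer--Vietoris also gives
\begin{equation}\label{E:Rel}
H_1(M_1,S_1)=H_1(M_2,S_2)=0.
\end{equation}
Thus a cycle on one side of $A$ bounds on that side, modulo $\Sigma_+$, and cycles on opposite sides have linking number zero in either order. So $\Lambda_1$ and $\Lambda_2$ are orthogonal. By Proposition \ref{P:Graph}, one of them vanishes, say $\Lambda_1=0$.

\smallskip
\emph{The side $M_1$ is a ball.}
Since $\Lambda_2=H_1(B)$, the map $H_1(M_2)\to H_1(M)$ is onto. By \eqref{E:Rel}, so is $H_1(S_2)\to H_1(M)\cong H_1(\Sigma_+)$. Hence $S_2$ carries the whole genus of $\Sigma_+$, and $S_1$ is a disk. The same reasoning applies to $\Sigma_-$, so $\partial M_1$ is a sphere. Embed $M$ in $S^3$. By Alexander's theorem, $M_1$ and the closure $Q$ of $S^3\setminus M_1$ are balls.

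\smallskip
\emph{It meets $L$ in an unknotted arc.}
Every loop in $B_1$ is nullhomologous in $B$. This has two consequences. First, $M_1$ contains no closed component of $L$, because a boundary circle of a connected surface with more than one boundary circle is nonzero in homology. So $L\cap M_1$ is a single arc $\lambda$. Second, the mod 2 intersection form of $B_1$ vanishes, so every component of $B_1$ is planar.

Let $P$ be the component of $B_1$ that has $\lambda\cup\beta$ as a boundary circle. Its other boundary circles lie in $A\subset\partial Q$, so they bound disjoint, properly embedded disks in the ball $Q$. The union of $P$ with these disks is an embedded disk in $S^3$ bounded by $\lambda\cup\beta$. Since $\beta\subset\partial M_1$, this says that $\lambda$ is unknotted in $M_1$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $\gamma$ be a separating two-point circle. The decomposition along $\gamma\times I$ is trivial. So $\gamma$ bounds a disk $U$ with the following property: capping off $(U,D\cap U)$ by a disk $U'$ containing a crossingless arc gives a diagram $D'\subset S^2$ of the unknot.

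The diagram $D'$ is connected because $D$ is. It is alternating because it inherits a coloring in which all crossings look alike. It is also reduced: a circle meeting $D'$ only at a crossing could be isotoped off $U'$, and would then bound a disk in $U$, contrary to the hypothesis on $D$. By Fact \ref{F:Nontrivial}, $D'$ has no crossings, so $\gamma$ is trivial.
\end{proof}

\subsection{Local primeness}

The local theorem follows by passing to a cover. Here we use the standard fact that surface groups are residually finite.

\begin{cor}[\cite{men84,adamsetal,hp20}]\label{C:Local}
If $(\Sigma,D)$ is weakly prime, then $(\Sigma,L)$ is locally prime.
\end{cor}

\begin{proof}
For $\Sigma=S^2$, this is Theorem \ref{T:Main}(1), so assume that the genus is positive. Since $D$ is cellular, its two-point circles fall into finitely many homotopy classes. Choose a finite, connected, regular cover $\widetilde\Sigma\to\Sigma$ to which none of the noncontractible ones lifts. The preimage $\widetilde D$ of $D$ is cellular and alternating.

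A two-point circle $\widetilde\gamma$ of $\widetilde D$ consists of an arc in a black face and an arc in a white face. After a perturbation, it therefore projects homeomorphically to a two-point circle $\gamma$ of $D$. Since $\gamma$ lifts, it is contractible, and hence trivial. So $\widetilde\gamma$ is trivial too, and Theorem \ref{T:Main}(1) applies to $\widetilde D$.

Now suppose that an annular decomposition of $(\Sigma,L)$ cuts off a ball. A lift of this ball is one side of an annular decomposition upstairs, and the other side is not a ball. So the lifted ball meets the lifted link in an unknotted arc, and the same holds downstairs.
\end{proof}

\section{Conclusion}\label{S:Conclude}

Theorem \ref{T:Main} and Corollary \ref{C:Local} are the two primeness theorems behind Kindred's criterion for alternating virtual diagrams \cite[\S7]{kindred}. His translation between virtual links and links in thickened surfaces does not depend on how they are proved, and we have not revisited it.

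In the proof of Theorem \ref{T:Main}(1), alternation served only to produce a surface whose bands all twist the same way. The resulting definiteness takes the place of a normal form. It makes the circles of $A\cap B$ homologically trivial, and it forces each simple cycle of the Tait graph into one summand or the other.

\end{document}
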